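\documentclass[onecolumn,amsmath,amssymb,pra,floatfix]{revtex4-2}

\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Coherent backscattering and a speed limit for spin relaxation\\
in spin-orbit coupled systems with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the time-dependent momentum distribution of a plane wave launched in a weak two-dimensional random potential with arbitrary isotropic correlations, in the presence of spin-orbit coupling (SOC).
The Diffuson and the Cooperon are summed with no diffusion approximation and no ansatz for their frequency dependence.
For any uniform SU(2) gauge field the result is a convergent matrix continued fraction.
For Rashba SOC we obtain the coherent backscattering signal as an explicit series, valid for any ratio of spin splitting to scattering rate.
Correlations produce a regime in which backscattering falls below one half of the background although the two branches are unresolved.
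They also turn the smooth crossover between weak and strong SOC spin relaxation into a sharp transition.
We prove that the in-plane Rashba spin relaxation time is never shorter than the precession time.
This limit is reached at a third-order exceptional point, where the relaxation rate is $2\sqrt2$ times the largest rate possible with uncorrelated disorder.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Coherent backscattering (CBS) can be followed in real time by launching cold atoms into laser speckle and recording their momentum distribution~\cite{Cherroret,Jendrzejewski}.
The correlation length of speckle is typically comparable to the de Broglie wavelength.
Scattering is therefore anisotropic, and the transport time $\tau_{\rm tr}$ can be much longer than the scattering time $\tau$~\cite{Kuhn,Plisson}.

SOC changes the sign of the interference responsible for CBS~\cite{Hikami,Bergmann}, so that the peak becomes a dip~\cite{KS,Arabahmadi}.
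Kakoi and Slevin~\cite{KS} found the full time dependence of this process for Rashba SOC with spin splitting $\Delta$, at any value of $\Delta\tau$ (we set $\hbar=1$).
They also obtained the spin relaxation time $\tau_s$.
It passes smoothly from the D'yakonov-Perel' form~\cite{DP} to $2\tau$ as $\Delta\tau$ grows, in agreement with work on electron gases~\cite{Burkov,Szolnoki}.
Kakoi, Miniatura and Slevin~\cite{KMS} went on to general uniform SU(2) gauge fields, for which there is also a transient peak displaced from the backscattering direction.
Kakoi~\cite{Kakoi} has since treated the Diffuson for nonlinear couplings.

These three calculations assume an uncorrelated potential, and Ref.~\cite{KS} leaves speckle as an open problem.
In addition, Refs.~\cite{KMS,Kakoi} represent the frequency dependence of the ladder by a rational ansatz.
Anisotropic scattering is familiar in the kinetic theory of the total electron spin~\cite{Wu,Poshakinskiy}, but that theory contains no interference between paths and so no CBS.

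In this paper, we remove both restrictions in two dimensions.
Equations~(\ref{eq:nD})--(\ref{eq:nCminus}) give the momentum distribution for any time-reversal invariant SOC and any isotropic correlation function.
We evaluate them for all uniform SU(2) gauge fields.
For Rashba SOC they lead to the explicit backscattering signal~(\ref{eq:CBS}), of which the result of Ref.~\cite{KS} is a special case.

The effect of correlations cannot be absorbed by replacing $\tau$ with $\tau_{\rm tr}$.
A third regime, listed in Table~\ref{tab:regimes}, opens between weak and strong SOC.
Beyond a threshold in the anisotropy of scattering, $\tau_s$ acquires a singularity as a function of $\Delta$.
Finally, for Rashba SOC and every isotropic correlation function,
\begin{equation}\label{eq:limit}
  \tau_s\ \ge\ \tau_p=\frac1\Delta ,
\end{equation}
and there are potentials for which equality holds.
The corresponding minimum for uncorrelated disorder is $2\sqrt2\,\tau_p$.

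\begin{table}[b]
\caption{\label{tab:regimes}
Regimes of CBS for Rashba SOC and small-angle scattering.
Here $\eta$ is the ratio of the backscattered intensity to the diffusive background.
The middle regime is absent for uncorrelated disorder, where $\tau_{\rm tr}=\tau$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & weak SOC & adiabatic & strong SOC\\
\hline
range & $\Delta\ll1/\tau_{\rm tr}$ & $1/\tau_{\rm tr}\ll\Delta\ll1/\tau$ & $\Delta\gg1/\tau$\\
rings in momentum space & unresolved & unresolved & resolved\\
settling time of $\eta$ & $1/(\Delta^2\tau_{\rm tr})$ & $\tau_{\rm tr}$ & $\tau_{\rm tr}$\\
final value of $\eta$ & $1/2$, from above & $1/2$, from below & $(\Delta\tau)^{-2}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Model\label{sec:model}}

We consider the Hamiltonian
\begin{equation}
  H=H_0+V(\bm r),\qquad
  H_0(\bm k)=\frac{k^2}{2m_0}+\frac12\bm\Omega(\bm k)\cdot\bm\sigma,\qquad
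  \bm\Omega(-\bm k)=-\bm\Omega(\bm k).
\end{equation}
The eigenstates $|\bm k,\pm\rangle$ of $H_0$ have energies $E_\pm(\bm k)=k^2/2m_0\pm|\bm\Omega|/2$ and spin along $\pm\bm e_1$, where $\bm e_1=\bm\Omega/|\bm\Omega|$.
The initial state is $|\bm k_0,+\rangle$.
We label points of the circle $k=k_0$ by their polar angle $\theta$, with $\theta_0$ the angle of $\bm k_0$.
The velocity is $\bm v=v(\cos\theta,\sin\theta)$, and $\nu=m_0/2\pi$ is the density of states per spin.

By rotating the space and spin axes, any uniform SU(2) gauge field can be written as~\cite{KMS}
\begin{equation}\label{eq:gauge}
  \bm\Omega(\theta)=(\Delta_x\cos\theta,\ \Delta_y\sin\theta,\ 0),\qquad \Delta_x\ge\Delta_y\ge0 .
\end{equation}
Rashba SOC is the case $\Delta_x=\Delta_y=\Delta>0$, and the persistent spin helix~\cite{helix} is the case $\Delta_y=0$.

The potential is spin independent, with zero mean, correlation length $\zeta$ and isotropic power spectrum $C(p)$.
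The Born rate for scattering through an angle $\theta$ is
\begin{equation}
  w(\theta)=2\pi\nu\,C\big(2k_0|\sin(\theta/2)|\big)=\sum_m w_me^{im\theta}\ \ge 0 .
\end{equation}
We assume that $\sum_m|w_m|<\infty$.
The total rate is $\gamma=1/\tau=w_0$, and the $m$th angular harmonic relaxes at the rate
\begin{equation}
  \gamma_m=\gamma-w_m=\int\frac{d\theta}{2\pi}\,w(\theta)(1-\cos m\theta).
\end{equation}
Thus $\gamma_0=0$, $\gamma_1=1/\tau_{\rm tr}$, and $\gamma_m=\gamma_{-m}>0$ for $m\ne0$.
Because $1-\cos2\theta=2(1+\cos\theta)(1-\cos\theta)$, we have $\gamma_2<4\gamma_1$.

Uncorrelated disorder has $\gamma_m=\gamma$ for all $m\neq0$.
The Gaussian correlation function $e^{-r^2/2\zeta^2}$ gives, in terms of modified Bessel functions,
\begin{equation}\label{eq:gauss}
  \gamma_m=\gamma\left[1-\frac{I_m(x)}{I_0(x)}\right],\qquad x=(k_0\zeta)^2 .
\end{equation}
This interpolates between the uncorrelated case at $x=0$ and the small-angle limit $\gamma_m=m^2\gamma_1$ as $x\to\infty$.

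We work at weak disorder and small splitting, in the sense that
\begin{equation}\label{eq:conditions}
  \gamma,\ |\bm\Omega|\ \ll\ vk_0,\ v/\zeta .
\end{equation}
The ratio $|\bm\Omega|/\gamma$ is arbitrary.
To leading order, $\bm\Omega$, $\bm v$ and $C$ may then be evaluated on the circle $k=k_0$.
Higher cumulants of the potential drop out, and the retarded self-energy is the scalar $-i\gamma/2$, apart from an energy shift.

\section{Diagrammatic Calculation\label{sec:diagrams}}

Let $n_\pm(\bm k,t)$ be the disorder-averaged occupation of $|\bm k,\pm\rangle$.
The sum $n=n_++n_-$ is normalised with the measure $d^2\bm k/(2\pi)^2$.
As in Refs.~\cite{Cherroret,KS,KMS}, we keep the ladder diagrams (Diffuson) and the maximally crossed diagrams (Cooperon), which are the leading terms at weak disorder~\cite{Akkermans}.
All statements below are made within this approximation and Eq.~(\ref{eq:conditions}).

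We take the Laplace transform in time, with variable $z$, and write $s=z+\gamma$.
The four external Green's functions of a diagram combine into
\begin{equation}\label{eq:F}
  F_\pm=\frac{2}{s(s^2+\delta_\pm^2)},\qquad \delta_\pm=E_+(\bm k_0)-E_\pm(\bm k).
\end{equation}
For correlated disorder the remaining part is an operator on functions of $\theta$.
We define kernels with respect to $d\theta'/2\pi$.
Let $W$ have the kernel $w(\theta-\theta')$, and let $L=\gamma-W$, so that $Le^{im\theta}=\gamma_me^{im\theta}$.
We need a spin-0 ladder, acting on scalars, and a spin-1 ladder, acting on three-component vectors:
\begin{equation}\label{eq:Gamma}
  \Gamma^{(j)}=W+WP^{(j)}W,\qquad P^{(j)}=\big(z+L+K^{(j)}\big)^{-1},
\end{equation}
where
\begin{equation}
  K^{(0)}=i\bm q\cdot\bm v,\qquad K^{(1)}=i\bm q\cdot\bm v-\bm\Omega\times .
\end{equation}
We write $\Gamma^{(j)}(\theta;\bm q)$ for the kernel from $\theta_0$ to $\theta$.

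Complete $\bm b=\bm e_1(\theta_0)$ to a right-handed orthonormal frame $(\bm b,\bm b_2,\bm b_3)$, and put $\bm b_+=(\bm b_2+i\bm b_3)/\sqrt2$.
In Appendix~\ref{app:diagrams} we show that the scattered part of $n_\pm$ is $n^D_\pm+n^C_\pm$, with
\begin{align}
  n^D_\pm(\bm k,z)&=\frac{F_\pm}{4\pi\nu}\Big[\Gamma^{(0)}(\theta;\bm0)\pm\bm e_1(\theta)\cdot\Gamma^{(1)}(\theta;\bm0)\,\bm b\Big],\label{eq:nD}\\
  n^C_+(\bm k,z)&=-\frac{F_+}{4\pi\nu}\Big[\Gamma^{(0)}(\theta_0+\pi;\bm q)-\bm b\cdot\Gamma^{(1)}(\theta_0+\pi;\bm q)\,\bm b\Big],\label{eq:nCplus}\\
  n^C_-(\bm k,z)&=\frac{F_-}{2\pi\nu}\Big[\bm b_+^\dagger\,\Gamma^{(1)}(\theta_0+\pi;\bm q)\,\bm b_+-w(\pi)\Big].\label{eq:nCminus}
\end{align}
Here $\bm q=\bm k+\bm k_0$.
The Cooperon matters only for $q\ll k_0,1/\zeta$, but $qv\tau$ need not be small.

At $\bm q=\bm0$ we have $\bm e_1(\theta_0+\pi)=-\bm b$, so $n^D_++n^C_+=0$.
This agrees with the exact absence of scattering into the time-reversed state~\cite{KS,Bardarson}.
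That property holds for every initial spinor, so every spinor is an eigenvector of the $2\times2$ matrix $\langle-\bm k_0|e^{-iHt}|\bm k_0\rangle$.
The matrix is thus a multiple of the identity, and our results for $n(-\bm k_0,t)$ apply to any initial spin state.

We now evaluate the ladders for the gauge field~(\ref{eq:gauge}).
In this case $K^{(1)}=Qe^{i\theta}-Q^\dagger e^{-i\theta}$, with the constant $3\times3$ matrix
\begin{equation}
  Q=\frac{iv}{2}(q_x-iq_y)-\frac12\big(\Delta_x\hat{\bm x}-i\Delta_y\hat{\bm y}\big)\times .
\end{equation}
For $K^{(0)}$ only the first term of $Q$ is kept.
The Fourier components of $P$ obey
\begin{equation}
  (z+\gamma_m)P_{mm'}+QP_{m-1,m'}-Q^\dagger P_{m+1,m'}=\delta_{mm'} .
\end{equation}
A block tridiagonal system of this kind is solved by matrix continued fractions~\cite{Risken}.
Define
\begin{equation}\label{eq:CF}
  X_m=\big(z+\gamma_m+Q^\dagger X_{m+1}Q\big)^{-1},\qquad
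  Y_m=\big(z+\gamma_m+QY_{m-1}Q^\dagger\big)^{-1}.
\end{equation}
Substitution shows that $P_{mm'}=-X_mQP_{m-1,m'}$ for $m>m'$, that $P_{mm'}=Y_mQ^\dagger P_{m+1,m'}$ for $m<m'$, and that
\begin{gather}
  P_{mm}=\big(z+\gamma_m+Q^\dagger X_{m+1}Q+QY_{m-1}Q^\dagger\big)^{-1},\\
  \Gamma(\theta;\bm q)=w(\theta-\theta_0)+\sum_{m,m'}w_mw_{m'}\,e^{im\theta-im'\theta_0}P_{mm'} .\label{eq:GammaCF}
\end{gather}
For $\mathrm{Re}\,z>0$ the inverses exist, because the matrices have positive definite Hermitian parts.

Starting Eq.~(\ref{eq:CF}) from $X_{N+1}=Y_{-N-1}=0$ amounts to keeping the harmonics $|m|\le N$.
To bound the error, expand $P(t)=e^{-(L+K)t}$ in a Dyson series in $K$.
The term of order $l$ is a sum over at most $2^l$ walks in $m$, each of norm at most $(\|Q\|t)^l/l!$.
Truncation removes only the walks that reach $\pm(N+1)$.
Hence, for $|m|,|m'|\le N$,
\begin{equation}\label{eq:error}
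  \big\|P_{mm'}(t)-P^{[N]}_{mm'}(t)\big\|\ \le\sum_{l\ge2N+2-|m|-|m'|}\frac{(2\|Q\|t)^l}{l!}.
\end{equation}
Both evolutions are contractions, so their Laplace transforms converge as well for $\mathrm{Re}\,z>0$.
Equations~(\ref{eq:nD})--(\ref{eq:GammaCF}) therefore determine the background and the whole interference line shape.

For Rashba SOC at $\bm q=\bm0$, rotational symmetry reduces the problem to finite blocks.
Set $\theta_0=0$ and
\begin{equation}
  a_m=\frac{\gamma_{m+1}+\gamma_{m-1}}2,\qquad d_m=\frac{\gamma_{m+1}-\gamma_{m-1}}2,\qquad c_m=a_m-\gamma_m .
\end{equation}
The block with total angular momentum $m$ has the determinant
\begin{equation}\label{eq:Dm}
  D_m(z)=(z+\gamma_{m-1})(z+\gamma_m)(z+\gamma_{m+1})+\Delta^2(z+a_m).
\end{equation}
The inversion is done in Appendix~\ref{app:rashba}.
The diffusive background is
\begin{equation}\label{eq:background}
  n^D_\pm(\bm k,z)=\frac{1}{2\pi\nu}\,\frac{s}{s^2+\delta_\pm^2}\sum_me^{im\theta}
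  \left[\frac1{z+\gamma_m}-\frac1s\pm\left(\frac{(z+a_m)(z+\gamma_m)+\Delta^2}{D_m(z)}-\frac1s\right)\right].
\end{equation}
The full signal in the backscattering direction is
\begin{align}\label{eq:CBS}
  n(-\bm k_0,t)&=\frac1{2\pi\nu}\sum_m(-1)^m\int_0^tdt'\,e^{-t'/\tau}\big[\cos(\Delta t')A_m(t-t')+B_m(t-t')\big]\nonumber\\
  &\quad-\frac{w(\pi)}{\pi\nu}\,e^{-t/\tau}\,\frac{1-\cos\Delta t}{\Delta^2},
\end{align}
where $A_m(t)$ and $B_m(t)$ have the Laplace transforms
\begin{equation}\label{eq:AB}
  B_m(z)=\frac{c_m(z+a_m)-d_m^2}{D_m(z)},\qquad
  A_m(z)=B_m(z)+\frac{\Delta^2c_m}{(z+\gamma_m)D_m(z)} .
\end{equation}
Each term is an elementary function of $t$ and of the roots of one cubic.
The series converges absolutely, and uniformly in $t$ and $\Delta$.

As a check, take uncorrelated disorder.
Only $m=0,\pm1$ contribute, and Eq.~(\ref{eq:CBS}) becomes
\begin{equation}
  n(-\bm k_0,z)=\frac{\gamma}{2\pi\nu}\left[\frac1{z(s^2+\Delta^2)}+\frac{2}{zs^2+\Delta^2(z+\gamma/2)}+\frac1{s(zs+\Delta^2)}-\frac2{s(s^2+\Delta^2)}\right].
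\end{equation}
These are the transforms of the four terms obtained in Ref.~\cite{KS} and compared there with simulations.

\section{Results\label{sec:results}}

We begin with backscattering for Rashba SOC, and define the enhancement factor
\begin{equation}
  \eta(t)=\frac{n(-\bm k_0,t)}{n^D_+(-\bm k_0,t)+n^D_-(-\bm k_0,t)} .
\end{equation}
At long times $A_0(t)\to1$, and all other terms of Eq.~(\ref{eq:CBS}) decay.
With Eq.~(\ref{eq:background}) this gives
\begin{equation}\label{eq:final}
  \eta(\infty)=\frac1{2+(\Delta\tau)^2}
\end{equation}
for every correlation function.
The final depth of the dip is thus fixed by the scattering time, whereas the roots of $D_m$ involve only $\Delta$ and the rates $\gamma_m$.
This separation is the origin of the three regimes in Table~\ref{tab:regimes}.

When $\Delta$ is small compared with all the nonzero rates, there are two slow roots.
They are $z\simeq-\Delta^2\tau_{\rm tr}/2$ for $m=\pm1$ and $z\simeq-\Delta^2\tau_{\rm tr}$ for $m=0$.
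The residues are $-1/2$ for $A_{\pm1}$ and $B_{\pm1}$, and $1$ for $B_0$.
Once the direction of motion has been randomised,
\begin{equation}\label{eq:weak}
  \eta(t)\simeq\tfrac12\big(1+e^{-\Delta^2\tau_{\rm tr}t/2}\big)^2 .
\end{equation}
This is the familiar decrease from $2$ to $1/2$.
For uncorrelated disorder it covers the whole range $\Delta\tau\ll1$.

Small-angle scattering behaves differently.
For $\tau/\tau_{\rm tr}\to0$ and $\Delta\tau_{\rm tr}\to\infty$ at fixed $t/\tau_{\rm tr}$, we find (Appendix~\ref{app:rashba})
\begin{equation}\label{eq:adiabatic}
  \eta(t)=\frac{1-e^{-t/\tau_{\rm tr}}}{2+(\Delta\tau)^2\big(1+e^{-t/\tau_{\rm tr}}\big)} .
\end{equation}
Even for $\Delta\tau\ll1$, when a single ring is seen, the dip is at first complete and later fills up to one half.
For example, at $t=\tau_{\rm tr}$ we then have $\eta\simeq0.32$, while the background has reached $\sum_m(-1)^me^{-m^2}\simeq0.30$ of its final height.

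The reason is that the spin follows the slowly turning momentum.
Reversed paths then differ by a Berry phase $\pi$ and cancel, as they do for Dirac electrons~\cite{Ando}.
Transitions between the branches accumulate on the scale $\tau_{\rm tr}$ and spoil the cancellation.

The onset of this regime also has a closed form.
Taking first $\tau\to0$ and then $\tau_{\rm tr}\to\infty$, at fixed $\Delta$ and $t$, gives
\begin{equation}\label{eq:rabi}
  \eta(t)=\frac{2\pi^2}{\Lambda^2}\sin^2\frac\Lambda2,\qquad \Lambda=\sqrt{\pi^2+\Delta^2t^2}.
\end{equation}
The enhancement starts from $2$ and vanishes at $\Delta t=\pi\sqrt{4l^2-1}$ for $l=1,2,\dots$.
At these early times, however, the background is exponentially small in $\tau_{\rm tr}/t$.

Next we consider gauge fields close to the persistent spin helix, with $\cos\theta_0>0$.
At $\Delta_y=0$, Eq.~(\ref{eq:nCminus}) has a permanent peak at $\bm q=-(\Delta_x/v)\hat{\bm x}$.
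For small $\Delta_y$ this becomes the transient peak discussed in Ref.~\cite{KMS}.
Its decay rate is (Appendix~\ref{app:peak})
\begin{equation}\label{eq:peak}
  \frac1{\tau_{\rm peak}}=\frac{\Delta_y^2}{4}\,\mathcal T+O(\Delta_y^4),\qquad
  \mathcal T=\cfrac{1}{\gamma_1+\cfrac{\Delta_x^2/4}{\gamma_2+\cfrac{\Delta_x^2/4}{\gamma_3+\cdots}}}\ ,
\end{equation}
for any $\Delta_x\tau$ and any correlation function.
To the same order, the $x$ component of the total spin relaxes exactly twice as fast.
For uncorrelated disorder, $\mathcal T=2/\big(\gamma+\sqrt{\gamma^2+\Delta_x^2}\big)$.

We now return to Rashba SOC and study spin relaxation.
The total polarisation along the initial spin direction is
\begin{equation}\label{eq:Sx}
  S_x(z)=\frac{(z+\gamma_1)(z+\gamma_2)+\Delta^2}{D_1(z)},\qquad
  D_1(z)=z(z+\gamma_1)(z+\gamma_2)+\Delta^2\Big(z+\frac{\gamma_2}2\Big).
\end{equation}
No root cancels, since $D_1$ equals $z$ times the numerator plus $\Delta^2\gamma_2/2$.
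Writing the roots as $z=-\omega_l$, we define $1/\tau_s=\min_l\mathrm{Re}\,\omega_l$.
The same cubic governs the $\cos\theta$ anisotropy of the branch imbalance in Eq.~(\ref{eq:background}).
For $\gamma_1=\gamma_2$, our $\tau_s$ is that of Ref.~\cite{KS}.

Equation~(\ref{eq:Sx}) also follows from the standard spin kinetic equation~\cite{Wu,Poshakinskiy}, and we make no claim of novelty for it.
We are not aware of earlier statements of the following three consequences, which are proved in Appendix~\ref{app:roots}.

(i) \emph{Crossover or transition.}
Fix the disorder and increase $\Delta$.
If $\gamma_2<2\gamma_1$, the slowest root is always real and simple, and $\tau_s$ decreases analytically to $2/\gamma_2$.
If $\gamma_2>2\gamma_1$, the two slowest roots merge at
\begin{equation}\label{eq:Deltac}
  \Delta_c^2=\max_{0<\omega<\gamma_1}\phi(\omega),\qquad
  \phi(\omega)=\frac{\omega(\gamma_1-\omega)(\gamma_2-\omega)}{\gamma_2/2-\omega},
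\end{equation}
where $\tau_s$ has a square-root singularity.
For $\Delta>\Delta_c$ the long-time decay oscillates, and $\tau_s$ tends to $4/(2\gamma_1+\gamma_2)$ at large $\Delta$.

(ii) \emph{Speed limit.}
The inequality $\tau_s\ge\tau_p$ always holds.
Equality occurs if and only if
\begin{equation}\label{eq:EP}
  \gamma_1=\Delta,\qquad\gamma_2=2\Delta .
\end{equation}
This is the end point of the line of transitions in (i).
There $D_1=(z+\Delta)^3$, so it is a third-order exceptional point, with
\begin{equation}
  S_x(t)=\big(1+\Delta t+\tfrac12\Delta^2t^2\big)e^{-\Delta t}.
\end{equation}
For uncorrelated disorder the sharp bound is $\tau_s\ge2\sqrt2\,\tau_p$.
The tendency of fastest decay to occur at a multiple root is well known in stability optimisation~\cite{Burke}.

(iii) \emph{In-plane and out-of-plane spin together.}
A spin prepared along $\hat{\bm z}$ has $S_z(z)=(z+\gamma_1)/(z^2+\gamma_1z+\Delta^2)$, the known damped oscillator form~\cite{Gridnev,Wu}.
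If $\tau_z$ is its slowest decay time, then
\begin{equation}\label{eq:allspin}
  \max(\tau_s,\tau_z)>\sqrt{7/3}\ \tau_p .
\end{equation}
The constant is optimal, and is approached for small-angle scattering.

The threshold $\gamma_2=2\gamma_1$ is reached by ordinary potentials.
For Eq.~(\ref{eq:gauss}) the ratio $\gamma_2/\gamma_1$ runs continuously from $1$ to $4$.
It equals $2$ when $I_1(x)/I_0(x)=x/(1+x)$, which happens at $k_0\zeta\simeq1.24$.
For speckle from a circular aperture, $C(p)\propto\arccos y-y\sqrt{1-y^2}$ with $y=p\zeta/2\le1$~\cite{Kuhn}.
At $k_0\zeta=1$ this gives $w\propto\pi-|\theta|-|\sin\theta|$ and
\begin{equation}
  \frac{\gamma_2}{\gamma_1}=\frac{3\pi^2-16}{3\pi^2-24}\simeq2.43 ,
\end{equation}
so the threshold is crossed at some $k_0\zeta<1$.
In both cases, Eq.~(\ref{eq:EP}) is then met by adjusting the amplitude of the potential.

\section{Discussion}

We have summed the Diffuson and the Cooperon for spin-orbit coupled particles in a potential with arbitrary isotropic correlations.
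For uniform SU(2) gauge fields the solution needs no ansatz and has the error bound~(\ref{eq:error}).
For Rashba SOC it gives the CBS signal explicitly, together with the shortest spin relaxation time that any such potential can produce.

Several predictions can be tested with cold atoms.
The final depth of the dip measures $\Delta\tau$, while its time dependence measures $\tau_{\rm tr}$.
At $\Delta\tau\ll1$, smoothing the potential should reverse the direction from which $\eta$ approaches one half.
Changing $k_0\zeta$ through a value close to unity should turn the crossover in $\tau_s$ into a transition.

The calculation is analytic throughout, and we have not compared it with simulations of correlated potentials.
The selection of diagrams is the usual weak-disorder one, which we have not derived rigorously from the Schr\"odinger equation.
It excludes coherent forward scattering and other localisation corrections at very long times~\cite{Arabahmadi}.
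Condition~(\ref{eq:conditions}) excludes spin-orbit wave numbers comparable to $k_0$ or $1/\zeta$.
We have also not treated the three-dimensional and time-reversal breaking models of Ref.~\cite{Kakoi}.

The bounds~(\ref{eq:limit}) and~(\ref{eq:allspin}) concern asymptotic decay rates, and their proofs use rotational symmetry.
The optimal bounds for $\Delta_x\ne\Delta_y$, or for elongated speckle, remain open.

\appendix

\section{Summation of the ladder and maximally crossed diagrams\label{app:diagrams}}

The transform $n_\pm(\bm k,z)$ is the integral over $d\varepsilon/2\pi$ of the averaged product of a retarded amplitude at $\varepsilon+iz/2$ and an advanced amplitude at $\varepsilon-iz/2$.
We take $z>0$ and continue analytically.
The averaged Green's functions are
\begin{equation}
  \overline G^{R/A}(\bm k)=\frac1{\varepsilon-H_0(\bm k)\pm is/2}
  =\mp i\int_0^\infty dt\,e^{\pm i[\varepsilon-H_0(\bm k)]t-st/2}.
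\end{equation}
The time representation leads to the path picture of weak antilocalisation~\cite{Bergmann,Chakravarty}.
A related kinetic treatment of spinless CBS is given in Ref.~\cite{Spohn}.

Consider a diagram with $N$ impurity lines, whose retarded line carries the momenta $\bm k_0,\bm k_1,\dots,\bm k_N=\bm k$.
In both series the impurity lines give $\prod_{j=1}^Nw(\theta_j-\theta_{j-1})/(2\pi\nu)^N$.
Each internal momentum is integrated with the measure $\nu\,d\xi_j\,d\theta_j/2\pi$, where $\xi_j=k_j^2/2m_0$.

In a ladder, $\overline G^R(\bm k_j)$ is paired with $\overline G^A(\bm k_j)$.
The $\xi_j$ integral equates their two times and leaves
\begin{equation}\label{eq:rung}
  2\pi\nu\int\frac{d\theta_j}{2\pi}\int_0^\infty dt_j\,e^{-st_j}\,u_j\otimes u_j^\dagger,\qquad
  u_j=e^{-i\bm\Omega(\theta_j)\cdot\bm\sigma t_j/2}.
\end{equation}
In a maximally crossed diagram the partner is $\overline G^A(\bm q-\bm k_j)$, and
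\begin{equation}
  H_0(\bm q-\bm k_j)\simeq\xi_j-\bm q\cdot\bm v_j-\tfrac12\bm\Omega(\theta_j)\cdot\bm\sigma .
\end{equation}
Therefore $u_j^\dagger$ is replaced by $e^{-i\bm q\cdot\bm v_jt_j}u_j$, and these factors occur in the opposite order on the advanced line.

The internal part of the diagram no longer depends on $\varepsilon$.
The external lines give
\begin{equation}
  \int\frac{d\varepsilon}{2\pi}\,\frac{1}{[(\varepsilon-E_+(\bm k_0))^2+s^2/4]\,[(\varepsilon-E_\pm(\bm k))^2+s^2/4]}=F_\pm .
\end{equation}
Put $U=u_{N-1}\cdots u_1$ and $\bm r=\sum_j\bm v_jt_j$, and define the sum over paths
\begin{equation}
  \langle\!\langle O\rangle\!\rangle=\sum_{N\ge1}\int\prod_{j=1}^{N-1}\frac{d\theta_j}{2\pi}\,dt_j\,e^{-st_j}\prod_{j=1}^Nw(\theta_j-\theta_{j-1})\ O .
\end{equation}
If $\chi$ and $\chi'$ are the initial and final spinors, we obtain
\begin{align}
  n^D_\pm&=\frac{F_\pm}{2\pi\nu}\big\langle\!\big\langle\,|\langle\chi'|U|\chi\rangle|^2\big\rangle\!\big\rangle,\label{eq:pathD}\\
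  n^C_\pm&=\frac{F_\pm}{2\pi\nu}\Big[\big\langle\!\big\langle e^{-i\bm q\cdot\bm r}\langle\chi'|U|\chi\rangle\langle\chi|U|\chi'\rangle\big\rangle\!\big\rangle-w(\pi)|\langle\chi'|\chi\rangle|^2\Big].\label{eq:pathC}
\end{align}
The subtraction removes $N=1$, which is already counted in the Diffuson.

Let $R$ be the rotation defined by $U(\bm a\cdot\bm\sigma)U^\dagger=(R\bm a)\cdot\bm\sigma$.
It is the ordered product of the factors $\exp[t_j\bm\Omega(\theta_j)\times]$.
In $\langle\!\langle e^{-i\bm q\cdot\bm r}\rangle\!\rangle$ and $\langle\!\langle e^{-i\bm q\cdot\bm r}R\rangle\!\rangle$, each time integral gives $(s+K^{(0)})^{-1}$ and $(s+K^{(1)})^{-1}$, respectively.
Since $K$ is anti-Hermitian and $\|W\|=\gamma<s$, the geometric series converge.
Their sums are $\Gamma^{(0)}$ and $\Gamma^{(1)}$ of Eq.~(\ref{eq:Gamma}).

Equation~(\ref{eq:nD}) now follows from $|\langle\chi'|U|\chi\rangle|^2=[1\pm\bm e_1(\theta)\cdot R\bm b]/2$.
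Near backscattering, $\chi'$ equals $\chi$ in the lower branch and the orthogonal spinor $\chi_\perp$ in the upper branch.
In the basis $(\chi,\chi_\perp)$,
\begin{equation}
  U=\begin{pmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{pmatrix},\qquad
  \bm b_+\cdot\bm\sigma=\sqrt2\,|\chi\rangle\langle\chi_\perp| ,
\end{equation}
for a suitable phase of $\chi_\perp$.
The spin factor in Eq.~(\ref{eq:pathC}) is therefore $-|\beta|^2=-(1-\bm b\cdot R\bm b)/2$ for the upper branch.
For the lower branch it is
\begin{equation}
  \alpha^2=\tfrac12\mathrm{Tr}\big[(\bm b_+^*\cdot\bm\sigma)\,U(\bm b_+\cdot\bm\sigma)U^\dagger\big]=\bm b_+^\dagger R\,\bm b_+ .
\end{equation}
This gives Eqs.~(\ref{eq:nCplus}) and~(\ref{eq:nCminus}).

For the total spin we also integrate over $\bm k$, and the narrow Cooperon feature then has negligible weight.
The integrals over $\xi_N$ and $\varepsilon$ turn the last and first pairs of Green's functions into factors $(s+K^{(1)})^{-1}$, as in Eq.~(\ref{eq:rung}).
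Adding the unscattered wave, we find for any initial spin
\begin{equation}\label{eq:total}
  \bm S(z)=\int\frac{d\theta}{2\pi}\,P^{(1)}(\theta,\theta_0)\Big|_{\bm q=\bm0}\,\bm S(t=0).
\end{equation}

\section{Solution for Rashba coupling\label{app:rashba}}

We use the frame $\bm e_1=(\cos\theta,\sin\theta,0)$, $\bm e_2=(-\sin\theta,\cos\theta,0)$, $\bm e_3=\hat{\bm z}$.
Since $\bm e_1\pm i\bm e_2=e^{\mp i\theta}(\hat{\bm x}\pm i\hat{\bm y})$, the function $e^{im\theta}(\bm e_1\pm i\bm e_2)$ is an eigenfunction of $L$ with eigenvalue $\gamma_{m\mp1}$.
On the three functions $e^{im\theta}\bm e_i$, the operator $L-\bm\Omega\times$ therefore acts as
\begin{equation}
  M_m=\begin{pmatrix}a_m&id_m&0\\-id_m&a_m&\Delta\\0&-\Delta&\gamma_m\end{pmatrix}.
\end{equation}
We have $\det(z+M_m)=D_m$.
The elements of $p=(z+M_m)^{-1}$ that we need are
\begin{align}
  D_mp_{11}&=(z+a_m)(z+\gamma_m)+\Delta^2, & D_mp_{21}&=id_m(z+\gamma_m),\nonumber\\
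  D_mp_{22}&=(z+a_m)(z+\gamma_m), & D_mp_{32}&=-D_mp_{23}=\Delta(z+a_m),\nonumber\\
  D_mp_{33}&=(z+a_m)^2-d_m^2 .
\end{align}
The functions in Eq.~(\ref{eq:AB}) are
\begin{equation}\label{eq:ABp}
  A_m=\frac1{z+\gamma_m}-p_{11},\qquad B_m=p_{33}-p_{22}.
\end{equation}
Equation~(\ref{eq:total}) gives $S_x=p_{11}-ip_{21}$ at $m=1$, which is Eq.~(\ref{eq:Sx}).
For a spin prepared along $\hat{\bm z}$ it gives $S_z=p_{33}$ at $m=0$.

Let $Z=s-\bm\Omega\times$.
Substituting $W=Z-(P^{(1)})^{-1}$ in Eq.~(\ref{eq:Gamma}) gives $\Gamma^{(1)}=ZP^{(1)}Z-Z$.
In the same way, $\Gamma^{(0)}$ has the harmonics $s^2/(z+\gamma_m)-s$.
In the moving frame, $Z_{ii}=s$ and $Z_{23}=-Z_{32}=\Delta$, and the other elements vanish.
Multiplying out, the $m$th block of $\Gamma^{(1)}$ satisfies
\begin{equation}
  \Gamma_{11}=s^2p_{11}-s,\qquad \Gamma_{33}-\Gamma_{22}=(s^2+\Delta^2)B_m,\qquad \Gamma_{23}+\Gamma_{32}=0 .
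\end{equation}
The first relation gives Eq.~(\ref{eq:background}).
Using $\bm e_2(\pi)=-\bm e_2(0)$, the other two give
\begin{equation}
  \bm b_+^\dagger\Gamma^{(1)}(\pi;\bm0)\,\bm b_+
  =\frac12\sum_m(-1)^m\big[\Gamma_{33}-\Gamma_{22}-i(\Gamma_{23}+\Gamma_{32})\big]
  =\frac{s^2+\Delta^2}2\sum_m(-1)^mB_m .
\end{equation}
Adding $n^D_-$ and $n^C_-$, with $\delta_-=\Delta$, we arrive at
\begin{equation}
  2\pi\nu\,n(-\bm k_0,z)=\sum_m(-1)^m\left[\frac{sA_m}{s^2+\Delta^2}+\frac{B_m}s\right]-\frac{2w(\pi)}{s(s^2+\Delta^2)} ,
\end{equation}
which is the transform of Eq.~(\ref{eq:CBS}).

To establish convergence, note that the Hermitian part of $M_m$ has the eigenvalues $\gamma_{m-1}$, $\gamma_m$ and $\gamma_{m+1}$.
Let $\mu_m$ be the smallest of them, so that $\|e^{-M_mt}\|\le e^{-\mu_mt}$.
Replacing the Hermitian part by the scalar $\gamma_m$ makes $A_m$ and $B_m$ vanish.
This replacement has norm $\epsilon_m=\max_\pm|w_{m\pm1}-w_m|$.
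Equation~(\ref{eq:ABp}) and Duhamel's formula then give
\begin{equation}\label{eq:ABbound}
  |A_m(t)|,\ |B_m(t)|\ \le\ 2\min(1,\epsilon_mt)\,e^{-\mu_mt}.
\end{equation}
We have $\sum_m\epsilon_m<\infty$ and $\inf_{|m|\ge2}\mu_m>0$, so the convergence is uniform in $t$ and $\Delta$.
Comparing with the scalar $\gamma$ instead gives the same conclusion for the background.
The roots of $D_0$ and $D_1$ have negative real parts by the Routh-Hurwitz criterion.
Only $A_0$ therefore survives at long times, as used in Eq.~(\ref{eq:final}).

For the small-angle limit we take Eq.~(\ref{eq:gauss}) with $x\to\infty$ at fixed $\gamma_1$.
Then $w(\pi)$ is negligible, $\gamma_m\to m^2\gamma_1$ and $a_m\to(m^2+1)\gamma_1$.
Moreover, $\gamma_m$ exceeds a fixed multiple of $\min(m^2\gamma_1,\gamma)$.
By Eq.~(\ref{eq:ABbound}), limits at fixed $t>0$ may be taken term by term.

For $\Delta\tau_{\rm tr}\to\infty$, the eigenvectors of $M_m$ tend to $\bm e_1$ and $\bm e_2\pm i\bm e_3$, and the eigenvalue belonging to $\bm e_1$ tends to $a_m$.
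Hence $B_m(t)\to0$ and $p_{11}(t)\to e^{-(m^2+1)\gamma_1t}$.
These limits vary slowly on the scale $\tau$.
With $\Theta=\sum_m(-1)^me^{-m^2\gamma_1t}$, we find at $\bm k=-\bm k_0$
\begin{equation}
  n\simeq n^D_-\simeq\frac{\tau\Theta}{2\pi\nu}\,\frac{1-e^{-\gamma_1t}}{1+(\Delta\tau)^2},\qquad
  n^D_+\simeq\frac{\tau\Theta}{2\pi\nu}\big(1+e^{-\gamma_1t}\big).
\end{equation}
This gives Eq.~(\ref{eq:adiabatic}).

If instead $\tau\to0$ at fixed $\Delta$, the external lines take no time, and $\theta$ becomes a Brownian motion with variance $2\gamma_1t$.
Summed over the two branches, a path has weight $1$ in Eq.~(\ref{eq:pathD}) and weight $\alpha^2-|\beta|^2$ in Eq.~(\ref{eq:pathC}).
So $\eta$ is the mean of $|\alpha|^2+\mathrm{Re}\,\alpha^2=(\mathrm{Tr}\,U)^2/2$ over Brownian bridges from $0$ to $\pi$ modulo $2\pi$.
As $\gamma_1t\to0$, the bridges concentrate on the two paths $\theta(t')=\pm\pi t'/t$, and $U$ is a bounded continuous functional of the path.
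In the rotating frame the field on these paths is constant, so
\begin{equation}
  U=e^{\mp i\pi\sigma_z/2}\,e^{-i(\Delta t\,\sigma_x\mp\pi\sigma_z)/2},\qquad
  \mathrm{Tr}\,U=\frac{2\pi}\Lambda\sin\frac\Lambda2 .
\end{equation}
This gives Eq.~(\ref{eq:rabi}).

\section{Lifetime of the transient peak\label{app:peak}}

The matrix $\hat{\bm x}\times$ has the eigenvalues $i\mu$ with $\mu=0,\pm1$.
At $\Delta_y=0$ these three channels decouple, and $K^{(1)}=i(\bm q\cdot\bm v-\mu\Delta_x\cos\theta)$.
For $\cos\theta_0>0$ we have $\bm b=\hat{\bm x}$, and $\bm b_+$ belongs to $\mu=-1$.

A zero mode $f$ of $L+K^{(1)}$ satisfies $\langle f,Lf\rangle=0$.
It is therefore independent of $\theta$ and is annihilated by $K^{(1)}$.
At $\bm q=-(\Delta_x/v)\hat{\bm x}$ the only such mode is $f=\bm b_+$, which is the one selected by Eq.~(\ref{eq:nCminus}).
The eigenvalue zero is isolated because $W$ is compact.
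It has no Jordan block because the evolution is a contraction.
Ordinary perturbation theory in $K'=-\Delta_y\sin\theta\,\hat{\bm y}\times$ thus applies.

Odd orders vanish, since a spin rotation by $\pi$ about $\hat{\bm x}$ reverses $K'$.
The matrix $\hat{\bm y}\times$ connects $\mu=\pm1$ only to $\mu=0$, with elements of modulus $1/\sqrt2$.
Since $K'$ is anti-Hermitian, the second-order eigenvalue is
\begin{equation}
  \frac{\Delta_y^2}2\int\frac{d\theta}{2\pi}\,\sin\theta\,\big(L-i\Delta_x\cos\theta\big)^{-1}\sin\theta .
\end{equation}
In the orthonormal basis $\sqrt2\sin m\theta$ with $m\ge1$, the operator in brackets is tridiagonal.
Its diagonal elements are $\gamma_m$ and its off-diagonal elements are $-i\Delta_x/2$.
The first diagonal element of its inverse is $\mathcal T$, so the integral is $\mathcal T/2$.
This gives Eq.~(\ref{eq:peak}).

At $\bm q=\bm0$ the zero mode is $\hat{\bm x}$.
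It couples to both $\mu=1$ and $\mu=-1$, and each contributes $\Delta_y^2\mathcal T/4$.
The total spin therefore relaxes at twice the rate of the peak.

\section{Roots of the cubic equation\label{app:roots}}

We first prove (i).
For $\gamma_2\ne2\gamma_1$, the real roots solve $\phi(\omega)=\Delta^2$, with $\phi$ defined in Eq.~(\ref{eq:Deltac}).
They are all positive, and the three roots add up to $\gamma_1+\gamma_2$.

Suppose that $\gamma_2<2\gamma_1$.
On $(0,\gamma_2/2)$, both $\omega(\gamma_2-\omega)$ and $(\gamma_1-\omega)/(\gamma_2/2-\omega)$ are positive and have positive derivatives.
So this interval contains exactly one root $\omega_1$, which is simple and increases to $\gamma_2/2$ with $\Delta$.
If the other two roots are real, they exceed $\gamma_2/2$.
If they are complex, their real part is $(\gamma_1+\gamma_2-\omega_1)/2>\gamma_2/2$.
In either case $\tau_s=1/\omega_1$.

Suppose that $\gamma_2>2\gamma_1$.
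Now $\phi$ is positive only on $(0,\gamma_1)$ and $(\gamma_2/2,\gamma_2)$.
On the second interval it decreases from $\infty$ to $0$, which gives one root $\omega_3$.
On the first interval it vanishes at both ends.
The other two roots therefore lie in $(0,\gamma_1)$ for $\Delta<\Delta_c$ and are complex for $\Delta>\Delta_c$.
At $\Delta_c$ they form a double root distinct from $\omega_3$, so the maximum of $\phi$ is quadratic and the singularity is a square root.
The complex pair has the real part $(\gamma_1+\gamma_2-\omega_3)/2<\gamma_2/2<\omega_3$.
It is thus the slowest, and its real part tends to $\gamma_1/2+\gamma_2/4$.

To prove (ii), choose the unit of time so that all roots of $D_1$ have $\mathrm{Re}\,z\le-1$.
Then $D_1(y-1)$ is a product of real linear and quadratic factors with non-negative coefficients.
Its own coefficients are non-negative, which means that
\begin{align}
  \gamma_1+\gamma_2&\ge3,\label{eq:c1}\\
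  \Delta^2&\ge1+(2-\gamma_1)(\gamma_2-2),\label{eq:c2}\\
  \Delta^2(\gamma_2-2)&\ge2(\gamma_1-1)(\gamma_2-1).\label{eq:c3}
\end{align}
Also $D_1(z)>0$ for $z>-1$.
If $\gamma_2<2$, it follows that
\begin{equation}
  0<D_1(-\gamma_2/2)=\tfrac14\gamma_2^2\,(\gamma_2/2-\gamma_1).
\end{equation}
This would give $\gamma_1<1$, contradicting Eq.~(\ref{eq:c1}).
Hence $\gamma_2\ge2$.

For $\gamma_1<2$, Eq.~(\ref{eq:c2}) now gives $\Delta\ge1$.
For $\gamma_1\ge2$, Eq.~(\ref{eq:c3}) gives $\gamma_2>2$ and $\Delta^2>2$.
Taking $\tau_s$ as the unit of time proves Eq.~(\ref{eq:limit}).
Equality requires $\gamma_1<2$, and then $\gamma_2=2$ by Eq.~(\ref{eq:c2}).
Equations~(\ref{eq:c1}) and~(\ref{eq:c3}) then force $\gamma_1=1$, which is Eq.~(\ref{eq:EP}).
Conversely, these values give $D_1=(z+\Delta)^3$.

For uncorrelated disorder the slowest root is real, by (i).
With $u=\gamma-\omega_1$, the cubic reads $2\omega_1u^2-\Delta^2u+\Delta^2\omega_1=0$.
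Since $u$ is real, $8\omega_1^2\le\Delta^2$.
Equality holds at $\gamma=3\Delta/(2\sqrt2)$.

To prove (iii), take $\max(\tau_s,\tau_z)$ as the unit of time, so that Eqs.~(\ref{eq:c1})--(\ref{eq:c3}) still hold.
The two roots of $z^2+\gamma_1z+\Delta^2$ add up to $-\gamma_1$, so $\gamma_1\ge2$.
As shown above, this implies $\gamma_2>2$.
Using Eq.~(\ref{eq:c3}) and $\gamma_2<4\gamma_1$, we obtain
\begin{equation}
  \Delta^2\ \ge\ 2(\gamma_1-1)\frac{\gamma_2-1}{\gamma_2-2}\ >\ \frac{\gamma_1-1}{2\gamma_1-1}\,(4\gamma_1-1)\ \ge\ \frac73 .
\end{equation}
The last step holds because both factors increase with $\gamma_1$.
At the limiting point $\gamma_1=2$, $\gamma_2=8$, $\Delta^2=7/3$, the roots of the quadratic have real part $-1$.
The cubic is $(z+1)(z^2+9z+28/3)$, whose other two roots lie below $-1$.
This point is approached by Eq.~(\ref{eq:gauss}) as $x\to\infty$, so the constant cannot be improved.

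\end{document}
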